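\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Pnum}[1]{\textbf{(P#1)}}
\newcommand{\Enum}[1]{\textbf{(E#1)}}

\begin{document}

\title{A short proof of the equivariant Gabber lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belfiori showed that, over an infinite perfect field with enough roots of unity, a finite abelian group satisfies Bachmann's equivariant form of Gabber's presentation lemma exactly when it is cyclic of prime-power order. We give a short, self-contained proof, in which the presentation comes from Nagata's change of variables and one Weil restriction. The field need not be infinite or perfect.
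\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this note is to give an elementary proof of Belfiori's theorem \cite{Belfiori} that the equivariant presentation lemma holds for cyclic $p$-groups and for no other finite abelian group. We prove both implications, together with the additional assertion on equivariant sections.

\subsection{Gabber's presentation lemma}
Let $Z$ be a closed subscheme of positive codimension in a smooth variety $X$ over a field. Gabber's lemma \cite[Lemma 3.1]{Gabber} says that, Zariski-locally around a point of $Z$, one can view $X$ as an \'etale neighborhood of a copy of $Z$ inside a relative affine line $\A^1_W$, with $Z$ finite over $W$. It is the geometric input for the exactness of Gersten complexes \cite{CTHK}. Gabber worked over infinite fields, and finite fields were treated by Hogadi and Kulkarni \cite{HK}. For Nisnevich-local versions over a base scheme, see \cite{BK} and the references there.

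\subsection{The equivariant setting}
Bachmann \cite[Theorem 2.1]{Bachmann} proved a Nisnevich-local analogue for actions of $C_2$ over infinite fields of characteristic different from $2$, and suggested extending it to other groups. We recall the terminology of \cite{Belfiori}. Let $G$ be a finite abelian group and $k$ a field. The set-theoretic stabilizer of a point $z$ of a $G$-scheme is written $S_z$.

\begin{definition}
An \emph{equivariant Nisnevich neighborhood} of the orbit $Gz$ in a $G$-scheme $X$ is an equivariant \'etale morphism $X'\to X$, together with an equivariant lift to $X'$ of the canonical morphism $G\times^{S_z}\Spec\kappa(z)\to X$.
\end{definition}

\begin{definition}\label{def:presentation}
A \emph{$G$-pair} $(X,Z)$ consists of a smooth separated $G$-scheme $X$ of positive dimension over $k$ and an invariant closed subscheme $Z$ of positive codimension, that is, containing no irreducible component of $X$. A \emph{presentation of $(X,Z)$ at a point $z\in Z$} is a quadruple $(X',W,V,\varphi)$. Here $X'\to X$ is an equivariant Nisnevich neighborhood of $Gz$, $W$ is a smooth $G$-scheme over $k$, $V$ is a one-dimensional representation of $G$, and
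\[
\varphi=(\psi,\nu)\colon X'\longrightarrow W\times\A(V)
\]
is an equivariant morphism with the following properties, where $Z_{X'}=Z\times_XX'$:
\begin{enumerate}
\item[\Pnum{1}] $\varphi$ is \'etale;
\item[\Pnum{2}] $\varphi$ embeds $Z_{X'}$ as a closed subscheme;
\item[\Pnum{3}] $Z_{X'}$ is finite over $W$;
\item[\Pnum{4}] $\varphi^{-1}(\varphi(Z_{X'}))\to\varphi(Z_{X'})$ is an isomorphism.
\end{enumerate}
\end{definition}

\subsection{Main theorem}
The following is \cite[Theorem 1.4]{Belfiori} when $k$ is infinite and perfect.

\begin{theorem}[proved in \S\ref{sec:proof}]\label{thm:main}
Let $q$ be a power of a prime, let $G=C_q$, and let $k$ be any field containing a primitive $q$th root of unity. Then every $G$-pair $(X,Z)$ has, at every point $z\in Z$, a presentation $(X',W,V,\varphi=(\psi,\nu))$ such that either $V$ is trivial or $\psi\colon X'\to W$ has an equivariant section.
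\end{theorem}

The converse is \cite[Theorem 1.5]{Belfiori}.

\begin{theorem}[proved in \S\ref{sec:failure}]\label{thm:failure}
Let $G=C_{p_1^{r_1}}\times C_{p_2^{r_2}}\times H$, where $p_1,p_2$ are primes, possibly equal, $r_1,r_2\geq1$, and $H$ is finite abelian. If $k$ contains primitive roots of unity of orders $p_1$ and $p_2$, then some $G$-pair $(X,Z)$ has no presentation at some point of $Z$.
\end{theorem}

Together with the structure theorem for finite abelian groups, these give the classification.

\begin{corollary}
Let $G$ be a finite abelian group of exponent $m$, and let $k$ be a field containing a primitive $m$th root of unity. Presentations exist for all $G$-pairs $(X,Z)$ and all $z\in Z$ if and only if $G$ is cyclic of prime-power order.
\end{corollary}

\subsection{Proof-sketch of the main theorem}
The proof of Theorem \ref{thm:main} has three steps.
\begin{enumerate}
\item Choose \'etale coordinates $x_1,\dots,x_n,t$ near $z$ that are eigenfunctions for $G$. As $G$ is a cyclic $p$-group, we can order them so that all their characters are powers of the character of $t$.
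\item The image of $Z$ lies in an invariant hypersurface $D\subset\A^{n+1}$. A substitution $x_i\mapsto x_i-t^{e_i}$ makes $D$ finite and free over $\A^n$. By the first step, it is equivariant for $e_i$ in suitable congruence classes.
\item The inverse image $E\subset X$ of $D$ is \'etale over $D$. Let $W\to\A^n$ parametrize the sections of $E\to D$ over open and closed parts of the fibers of $D\to\A^n$. This is a Weil restriction, so it is \'etale over $\A^n$ and inherits the $G$-action. The universal section gives \Pnum{2}, \Pnum{3}, \Pnum{4} and the section of $\psi$.
\end{enumerate}

The proof in \cite{Belfiori} follows the strategy of \cite{Bachmann}. It builds an \'etale morphism from semilinear representations and Galois descent, builds a quasi-finite one by induction along the subgroups of $G$, and combines them by general position. It then henselizes, applies Nakayama's lemma and descends from a limit. This is organized in three cases according to the stabilizers of $z$, and it uses the classical Gabber lemma. None of these steps is needed here. For $q=1$ our argument proves the Nisnevich-local form of the classical lemma, though not the Zariski-local one.

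Several of our ingredients are borrowed. The substitution in the second step is Nagata's, from the proof of Noether normalization \cite[Chapter I, \S1]{Mumford}; Hogadi and Kulkarni \cite[\S2]{HK} used it for the non-equivariant presentation lemma. Making an \'etale base change on $\A^n$, deleting the unwanted part of an inverse image, and finding the section inside $\{t=0\}$ all occur in \cite{Bachmann}. Weil restriction is classical \cite[\S7.6]{BLR}, and our scheme $W$ is akin to the ``finite part of a morphism'' of \cite{Stacks}. What we add is the observation that Nagata's substitution can be made equivariant, and the use of Weil restriction along $D$ to produce the whole presentation at once.

\subsection{Outline of the paper}
Theorem \ref{thm:failure} is proved in \S\ref{sec:failure}, independently of the rest. The three steps above occupy \S\ref{sec:coordinates}, \S\ref{sec:hypersurface} and \S\ref{sec:weil}, and we assemble them in \S\ref{sec:proof}.

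\subsection{Notation and conventions}
Schemes are separated over $k$, unadorned products are over $k$, and inverse images and inclusions of subschemes are scheme-theoretic. For a character $\chi\colon G\to k^\times$, we write $\A(\chi)$ for the affine line on which $g$ acts as multiplication by $\chi(g)$. Thus $\A(V)\simeq\A(\chi)$ if $V$ is one-dimensional with character $\chi$. A function $f$ on a $G$-scheme has \emph{weight} $\chi$ if $f\circ g=\chi(g)f$ for all $g\in G$; equivalently, $f$ is an equivariant morphism to $\A(\chi)$. A morphism of affine schemes $D\to B$ is \emph{finite free} if $\cO(D)$ is a free $\cO(B)$-module of finite rank.

\'Etale means formally \'etale and locally of finite presentation. We use the following standard facts \cite[\S17]{EGA}.
\begin{enumerate}
\item[\Enum{1}] If $X$ is smooth and $df_1,\dots,df_d$ form a basis of $\Omega_{X/k}\otimes\kappa(z)$, then $(f_1,\dots,f_d)\colon X\to\A^d$ is \'etale in a neighborhood of $z$.
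\item[\Enum{2}] The equalizer of two $S$-morphisms to an \'etale $S$-scheme is an open subscheme of the source. A section of a separated \'etale morphism is an open and closed immersion.
\item[\Enum{3}] At a point with trivial residue field extension, an \'etale morphism of noetherian schemes induces an isomorphism of completed local rings.
\end{enumerate}

\section{Failure for groups with two cyclic factors}\label{sec:failure}

We use the pair of \cite[Proposition 2.4]{Belfiori}. It is observed in \cite[Example 5.11]{Belfiori}, for $C_2\times C_2$, that an equivariant map to either coordinate representation contracts an axis. A tangent space argument extends this observation to an arbitrary base $W$.

\begin{proof}[Proof of Theorem \ref{thm:failure}]
For $i=1,2$, let a generator $\sigma_i$ of $C_{p_i^{r_i}}$ act on $X=\A^2$ by multiplying the $i$th coordinate by a primitive $p_i$th root of unity $\zeta_i$ and fixing the other coordinate. Let $H$ act trivially, and put $Z=\{x_1x_2=0\}$. Suppose that $(X',W,V,\varphi)$ is a presentation at the origin. The origin lifts to a fixed rational point $z'\in X'$. Put $w=\psi(z')$.

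By \Pnum{1}, the representation $T_wW$ is a one-dimensional quotient of $T_{z'}X'=k^2$. Choose $i$ such that the $i$th basis vector has nonzero image. Then $\sigma=\sigma_i$ acts on $T_wW$ by $\zeta_i\neq1$. The fixed subscheme $W^\sigma$ has tangent space $(T_wW)^\sigma=0$ at $w$, so $w$ is isolated in $W^\sigma$.

The axis $L=\{x_i=0\}\subset Z$ is fixed pointwise by $\sigma$, and its inverse image $L'\subset Z_{X'}$ is a smooth curve through $z'$. The inclusion $j\colon L'\to X'$ and $\sigma\circ j$ are $X$-morphisms that agree on $z'$. By \Enum{2} they agree on an open neighborhood $U$ of $z'$ in $L'$. Hence $\psi(U)\subset W^\sigma$, and $\psi$ contracts a neighborhood of $z'$ in the curve $L'$ to $w$. This contradicts \Pnum{3}.
\end{proof}

\section{Constructing equivariant \'etale coordinates}\label{sec:coordinates}

Let $(X,Z)$ be a $G$-pair and $z\in Z$. If $Y\to X$ is an equivariant Nisnevich neighborhood of $Gz$, then the given lift $y$ of $z$ has the same stabilizer and residue field as $z$. A presentation of the $G$-pair $(Y,Z_Y)$ at $y$ is therefore a presentation of $(X,Z)$ at $z$. By \emph{shrinking} $X$ we mean replacing $(X,Z,z)$ with such a triple $(Y,Z_Y,y)$.

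We can shrink $X$ to any invariant open subset containing $z$. We can also make $X$ affine by the usual construction (compare \cite[Lemma 8.5]{Belfiori}): the intersection $U$ of the $S_z$-translates of an affine open neighborhood of $z$ is affine because $X$ is separated, and $G\times^{S_z}U\to X$ is an affine equivariant Nisnevich neighborhood of $Gz$.

\begin{proposition}\label{prop:coordinates}
Let $G=C_q$ and $k$ be as in Theorem \ref{thm:main}, let $(X,Z)$ be a $G$-pair and let $z\in Z$. After shrinking, $X$ is affine and there is an equivariant \'etale morphism
\[
(x_1,\dots,x_n,t)\colon X\longrightarrow\A(\chi^{a_1})\times\dots\times\A(\chi^{a_n})\times\A(\chi)
\]
for some character $\chi$ and integers $n,a_1,\dots,a_n\geq0$, such that $\chi=1$ or $t(z)=0$.
\end{proposition}

\begin{proof}
Make $X$ affine. Since $k$ contains a primitive $q$th root of unity, $q$ is invertible in $k$ and $\cO(X)$ is the direct sum of its weight spaces. So $\Omega_{X/k}\otimes\kappa(z)$ is spanned by differentials of functions having a weight, and we choose a basis among these differentials. The basis is not empty, because $z\in Z$ forces the component of $X$ through $z$ to have positive dimension.

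The character group of $G$ is cyclic of prime-power order, so its subgroups are totally ordered by inclusion. Hence one of the chosen functions, say $t$, has a weight $\chi$ such that the others, $x_1,\dots,x_n$, have weights of the form $\chi^{a_1},\dots,\chi^{a_n}$. The morphism $(x_1,\dots,x_n,t)$ is equivariant, so its \'etale locus is invariant. This locus contains $z$ by \Enum{1}, and we shrink $X$ to it.

If $t(z)\neq0$, shrink $X$ to $\{t\neq0\}$ and replace the coordinates with
\[
(x_1t^{-a_1},\dots,x_nt^{-a_n},t^q).
\]
This formula defines an \'etale endomorphism of $\A^n\times\mathbb{G}_m$, so the new coordinates are again \'etale. They are all invariant, so we may now take $\chi=1$. In either case, shrink once more to make $X$ affine.
\end{proof}

\begin{remark}
The choice of $t$ is the only place where we use that $G$ is cyclic of prime-power order. In the next two sections $G$ is any finite abelian group.
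\end{remark}

\section{Constructing an invariant finite hypersurface}\label{sec:hypersurface}

Fix a character $\chi$ and put $B=\A(\chi^{a_1})\times\dots\times\A(\chi^{a_n})$. Let $x_1,\dots,x_n,t$ be the coordinates on $B\times\A(\chi)$.

\begin{proposition}\label{prop:nagata}
Let $f\in k[x_1,\dots,x_n,t]$ be nonzero. There exist an equivariant automorphism $\theta$ of $B\times\A(\chi)$ with $t\circ\theta=t$, and an invariant closed subscheme $D\subset B\times\A(\chi)$, finite free over $B$, that contains both $\theta(\{f=0\})$ and $B\times\{0\}$.
\end{proposition}

\begin{proof}
The polynomial $F=\prod_{g\in G}\bigl((tf)\circ g\bigr)$ is nonzero, invariant and divisible by $tf$. Let $d\geq1$ be its total degree. Put $e_0=1$, and choose integers $e_1,\dots,e_n$ successively so that
\[
e_i>d\,e_{i-1}\qquad\text{and}\qquad e_i\equiv a_i\pmod{|G|}.
\]
Then $t^{e_i}$ has the same weight as $x_i$, so the automorphism
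\[
\theta(x_1,\dots,x_n,t)=(x_1-t^{e_1},\dots,x_n-t^{e_n},t)
\]
is equivariant. The subscheme $D=\theta(\{F=0\})$ is invariant and contains $\theta(\{f=0\})$ and $B\times\{0\}$. It is defined by the polynomial
\[
\widetilde F=F(x_1+t^{e_1},\dots,x_n+t^{e_n},t).
\]

Under this substitution a monomial $t^{m_0}x_1^{m_1}\cdots x_n^{m_n}$ of $F$ becomes monic in $t$ of degree $\sum_im_ie_i$. These degrees are pairwise distinct. Indeed, if two exponent vectors $m,m'$ of $F$ last differ at the index $j$, with $m_j>m'_j$, then
\[
\sum_i(m_i-m'_i)e_i\geq e_j-\sum_{i<j}m'_ie_i>0,
\]
as the last sum is empty for $j=0$ and at most $d\,e_{j-1}$ otherwise. So the leading coefficient of $\widetilde F$ as a polynomial in $t$ lies in $k^\times$, and $D$ is finite free over $B$.
\end{proof}

\begin{example}
Let $\chi$ be a faithful character of $C_4$, and let $Z=\{xt=0\}$ in $\A(\chi^2)\times\A(\chi)$. An equivariant linear map to a line is a multiple of $x$ or of $t$, so it contracts a component of $Z$. However, $y=x-t^2$ has weight $\chi^2$, and $Z=\{t^3+yt=0\}$ is finite over the $y$-line.
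\end{example}

\section{Improving an \'etale morphism by Weil restriction}\label{sec:weil}

\subsection{The scheme of sheets}
Let $E\to D\to B$ be morphisms of affine schemes, with $E\to D$ \'etale and $D\to B$ finite free. For a morphism $b\colon T\to B$, write $E_b=E\times_BT$ and $D_b=D\times_BT$.

\begin{definition}
A \emph{sheet over $b$} is an open and closed subscheme $\Sigma\subset E_b$, possibly empty, that maps isomorphically onto an open and closed subscheme of $D_b$. If $\xi\in E(T)$ lies over $b$, we say that $\Sigma$ \emph{passes through} $\xi$ when $(\xi,\id_T)\colon T\to E_b$ factors through $\Sigma$.
\end{definition}

Sheets pull back to sheets along any morphism $T'\to T$.

\begin{lemma}\label{lem:representable}
The functor sending a $k$-scheme $T$ to the set of pairs $(b,\Sigma)$, where $b\in B(T)$ and $\Sigma$ is a sheet over $b$, is represented by an affine scheme $W$ that is \'etale over $B$.
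\end{lemma}

\begin{proof}
By \Enum{2}, giving a sheet over $b$ amounts to giving an open and closed subscheme of $D_b$ and a section of $E_b\to D_b$ over it. This in turn amounts to giving a $D$-morphism
\[
D_b\longrightarrow E\sqcup D.
\]
Indeed, the open and closed subscheme is the inverse image of $E$, and on its complement the morphism must be the projection to $D$. Thus our functor is the Weil restriction of the affine \'etale $D$-scheme $E\sqcup D$ along $D\to B$. We recall the standard argument for its representability.

Write $\cO(E\sqcup D)=\cO(D)[u_1,\dots,u_m]/(h_1,\dots,h_l)$. A $D$-morphism as above is a solution of $h_1=\dots=h_l=0$ in $\cO(D)\otimes_{\cO(B)}\cO(T)$. Expand the unknowns and the equations in a basis of $\cO(D)$ over $\cO(B)$. This gives finitely many polynomial equations over $\cO(B)$ in finitely many unknowns from $\cO(T)$. They define an affine $B$-scheme $W$ of finite presentation that represents the functor.

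If $T_0\subset T$ is a square-zero thickening of affine $B$-schemes, then so is $D\times_BT_0\subset D\times_BT$. Since $E\sqcup D$ is \'etale over $D$, every $D$-morphism $D\times_BT_0\to E\sqcup D$ extends uniquely to $D\times_BT$. Hence $W\to B$ is formally \'etale, and so \'etale.
\end{proof}

\begin{lemma}\label{lem:point}
Let $K/k$ be a field extension, and let $\xi\in E(K)$ lie over $b\in B(K)$. Exactly one connected sheet over $b$ passes through $\xi$.
\end{lemma}

\begin{proof}
The only candidate is the connected component of $\xi$ in $E_b$. The $K$-schemes $E_b$ and $D_b$ are of finite type and dimension zero, so their connected components are open and are the spectra of their local rings. These rings are artinian, hence complete. The point $\xi$ of $E_b$ and its image in $D_b$ both have residue field $K$. By \Enum{3}, the component of $\xi$ maps isomorphically onto a component of $D_b$.
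\end{proof}

\subsection{The presentation given by the universal sheet}

\begin{proposition}\label{prop:presentation}
Let $(X,Z)$ be a $G$-pair with $X$ affine, and let $z\in Z$. Let $B$ be a smooth affine $G$-scheme, $V$ a one-dimensional representation, and $\pi\colon X\to B\times\A(V)$ an equivariant \'etale morphism. Suppose that $Z\subset\pi^{-1}(D)$ for an invariant closed subscheme $D\subset B\times\A(V)$ that is finite free over $B$. Then:
\begin{enumerate}
\item $(X,Z)$ has a presentation $(X',W,V,\varphi=(\psi,\nu))$ at $z$, with the given $V$;
\item if $B\times\{0\}\subset D$ and $\pi(z)\in B\times\{0\}$, the presentation can be chosen so that $\psi$ has an equivariant section.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: the construction.} Put $E=\pi^{-1}(D)$, and let $W$ be the scheme of Lemma \ref{lem:representable} for $E\to D\to B$. It is smooth over $k$, being \'etale over $B$. A subscript $W$ will denote base change along $W\to B$.

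For $g\in G$ and $b\in B(T)$, the isomorphism $g\times\id_T\colon E_b\to E_{gb}$ carries sheets to sheets. So $G$ acts on $W$ by $g(b,\Sigma)=(gb,(g\times\id_T)\Sigma)$, and $W\to B$ is equivariant. Let $E'\subset E_W$ be the universal sheet and let $D'\subset D_W$ be its isomorphic image. A $T$-point of $E'$ is a pair $(\xi,\Sigma)$, where $\xi\in E(T)$ and $\Sigma$ is a sheet passing through $\xi$. This description shows that $E'$, and hence $D'$, is invariant under the diagonal action.

The complement $E_W\setminus E'$ is closed in $E_W$, hence in $X_W$. Therefore
\[
X'=X_W\setminus(E_W\setminus E')
\]
is an invariant open subscheme of $X_W$. Let $\varphi\colon X'\to W\times\A(V)$ be the restriction of $\pi_W$. Both $X'\to X$ and $\varphi$ are equivariant and \'etale; in particular \Pnum{1} holds.

\textbf{Step 2: the remaining properties.} By construction $\varphi^{-1}(D_W)=E_W\cap X'=E'$, so $\varphi$ restricts to an isomorphism
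\begin{equation}\label{eq:iso}
\varphi^{-1}(D')=E'\xrightarrow{\ \sim\ }D'.
\end{equation}
Since $D'$ is closed in $D_W$, it is closed in $W\times\A(V)$ and finite over $W$. Since $Z\subset E$, the scheme $Z_{X'}$ is a closed subscheme of $E'$. This gives \Pnum{2} and \Pnum{3}. Base change of \eqref{eq:iso} to $\varphi(Z_{X'})\subset D'$ gives \Pnum{4}.

\textbf{Step 3: lifting the orbit.} Put $K=\kappa(z)$, and let $\xi\in E(K)$ be the canonical point at $z$. By Lemma \ref{lem:point}, it has a unique lift $\xi'=(\xi,\Sigma)\in E'(K)$ with $\Sigma$ connected. Let $g\in S_z$, and let $\bar g$ be the induced automorphism of $\Spec K$, so that $g\circ\xi=\xi\circ\bar g$. Then $g\circ\xi'$ and $\xi'\circ\bar g$ lift the same point of $E(K)$. Their sheets are isomorphic to $\Sigma$ as schemes, hence connected. The uniqueness in Lemma \ref{lem:point} gives $g\circ\xi'=\xi'\circ\bar g$.

Thus $\xi'\colon\Spec K\to E'\subset X'$ is $S_z$-equivariant. It induces a $G$-equivariant morphism $G\times^{S_z}\Spec K\to X'$ over $X$, and (1) is proved.

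\textbf{Step 4: the section.} Under the hypotheses of (2), the zero section of $W\times\A(V)$ factors through $D_W$. Let $W^0\subset W$ be the inverse image of $D'$ under this section. It is invariant, and it is open because $D'$ is open in $D_W$. The point $\varphi(\xi')$ lies in $D'$ and has last coordinate zero, so $\psi(\xi')$ lies in $W^0$. We may therefore replace $W$ with $W^0$ and $X'$ with $\psi^{-1}(W^0)$: the lift of the orbit is retained, and \Pnum{1}--\Pnum{4} are stable under this base change. The zero section $W^0\to D'$, followed by the inverse of \eqref{eq:iso}, is then an equivariant section of $\psi$.
\end{proof}

\section{The presentation lemma for cyclic \texorpdfstring{$p$}{p}-groups}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:coordinates}, we may assume that $X$ is affine and has an equivariant \'etale morphism
\[
\pi_0=(x_1,\dots,x_n,t)\colon X\longrightarrow B\times\A(\chi),\qquad B=\A(\chi^{a_1})\times\dots\times\A(\chi^{a_n}),
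\]
with $\chi=1$ or $t(z)=0$. Then $X$ has pure dimension $n+1$ and $\dim Z\leq n$. So some nonzero polynomial $f$ vanishes on the set $\pi_0(Z)$. Its pullback to $Z$ is nilpotent, and after replacing $f$ with a power we have $Z\subset\pi_0^{-1}(\{f=0\})$ as schemes.

Let $\theta$ and $D$ be given by Proposition \ref{prop:nagata} for this $f$, and put $\pi=\theta\circ\pi_0$. Then $\pi$ is equivariant and \'etale, and $Z\subset\pi^{-1}(D)$. Proposition \ref{prop:presentation}(1) gives a presentation at $z$ in which $V$ has character $\chi$. If $V$ is nontrivial, then $t(z)=0$. As $\theta$ preserves the last coordinate, we get $\pi(z)\in B\times\{0\}\subset D$, and Proposition \ref{prop:presentation}(2) provides a presentation with an equivariant section.
\end{proof}

\end{document}
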